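\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\VR}{\mathrm{VR}}
\newcommand{\dgm}{\mathrm{dgm}}
\newcommand{\rH}{\widetilde{H}}

\title{Principal Persistence Sets Without Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\'omez and M\'emoli proved that the degree $k$ Vietoris-Rips persistence diagram of a metric space is empty when the space has fewer than $2k+2$ points, and that it has at most one point, given by an explicit formula, when the space has exactly $2k+2$. We give a short proof of this theorem over any field which uses no induction, no links and no exact sequences. One straight-line homotopy shows that a $k$-cycle which does not bound contains two disjoint $k$-simplices. This accounts for the number $2k+2$, and when there are no other points, the same two simplices exhibit the complex as a cross-polytope.
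\end{abstract}

\section{Introduction}

Persistence diagrams are among the standard tools for comparing metric spaces, but they are expensive to compute for large inputs. One remedy is to compute the diagrams of many small samples instead, and this raises the question of what the diagram of a small space can look like.

\paragraph{Principal persistence sets.}
G\'omez and M\'emoli \cite{GM} collect the degree $k$ Vietoris-Rips diagrams of all samples with at most $n$ points into an invariant called a \emph{persistence set}. Their main result \cite[Theorem 4.4]{GM}, which is Theorem \ref{thm:main} below, shows that nothing appears until $n=2k+2$. In this \emph{principal} case, each diagram can be read off from the two largest entries in each row of the distance matrix. Their algorithm and their descriptions of the persistence sets of spheres, surfaces and graphs rest on this formula.

\subsection{Contributions}
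We give a new proof of that theorem in its full generality. It examines one cycle in one complex, in two steps.

\paragraph{A homotopy.}
Given weights on the points, subtract from each weight those of the non-adjacent points. The points whose weight stays positive always form a simplex. This simple rule turns straight-line homotopies into homotopies inside the Vietoris-Rips complex, and it shows that a cycle which does not bound has a simplex disjoint from any prescribed simplex (Lemma \ref{lem:opposite}).

\paragraph{A count.}
Prescribe a simplex of the cycle itself. We obtain two disjoint sets of $k+1$ points, so there are at least $2k+2$ points. If there are no more, the equation $\partial z=0$ pairs the two sets off into the antipodal vertices of a cross-polytope (Proposition \ref{prop:count}).

\subsection{Related work}
\paragraph{Earlier proofs.}
The proof in \cite{GM} is an induction on the number of points. It removes a diametral pair, follows a Mayer-Vietoris sequence through several ranges of the scale, and then converts a recursive birth time into the closed formula.

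The theorem also follows from a classical fact about a single flag complex, stated here as Proposition \ref{prop:count}. Javadekar \cite[Remark 3.7]{Jav} attributes this fact to Terai and Hibi \cite[Lemma 2.1]{TH}. The simplest earlier proof that we know is an induction over all flag complexes, in which the degree varies along with the number of vertices. For each vertex, one applies the inductive hypothesis to its deletion, transfers the homology to its link by Mayer-Vietoris, applies the hypothesis to the link one degree lower, and excludes cones. Kahle \cite[Lemmas 5.2 and 5.3]{Kah} proves the bound $2k+2$ by a chain-level form of this argument, and a compact inductive proof that includes the case of equality is in \cite[Appendix A]{SLBA}. Adamaszek \cite[Proposition 5.4]{Ada} obtains the bound from Alexander duality and the nerve theorem.

The induction on links is already short. What we gain over it is that the recursion and the homological algebra both disappear: we never pass to another flag complex, change the degree, or choose a minimal cycle, and the bound becomes a count of two disjoint sets.

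\paragraph{Star clusters.}
The closest precedent for our method is the work of Barmak \cite{Bar}. He proves, by induction and a gluing theorem, that the union of the stars of the vertices of a simplex in a flag complex is contractible \cite[Lemma 3.2]{Bar}, and he uses this together with counting arguments in \cite[Section 4]{Bar}. Lemma \ref{lem:opposite} is a consequence of his result, and we do not claim its statement as new. We have not found elsewhere the direct proof by the retraction (\ref{eq:rho}), or the deduction of Proposition \ref{prop:count} from two disjoint simplices.

\section{Background}
Throughout, $(X,d_X)$ is a metric space with $n\geq 1$ points, $k\geq 0$ is an integer, and $\F$ is an arbitrary field.

\subsection{Simplicial complexes}
\begin{defn}
At a given scale $r\geq 0$, we call $x,y\in X$ \textbf{far} if $d_X(x,y)>r$. The simplices of the \textbf{Vietoris-Rips complex} $\VR_r(X)$ are the non-empty subsets of $X$ that contain no far pair.
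\end{defn}

Let $\Delta:=\{w\in[0,1]^X : \sum_x w_x=1\}$. We realize a complex $K$ with vertex set $X$ as the subspace $|K|\subset\Delta$ of vectors whose support is a simplex of $K$.

\begin{defn}\label{def:cross}
Given $k+1$ disjoint pairs of vertices, the \textbf{cross-polytope} on these pairs is the complex whose simplices use at most one vertex from each pair. Sending the $i$-th pair to $\pm e_i$ identifies it with the unit $\ell^1$ sphere of $\R^{k+1}$, so it is a $k$-sphere.
\end{defn}

\subsection{Persistent homology}
Homology is reduced and has coefficients in $\F$; in particular, the boundary of a vertex is the empty face. The \emph{simplices of a chain} are those with non-zero coefficient. We need two facts from topology \cite[Section 2.1]{Hat}: the group $\rH_k$ of a $k$-sphere is $\F$, and a map homotopic to a constant induces zero in reduced homology.

\begin{defn}
The \textbf{persistence diagram} $\dgm_k^{\VR}(X)$ has one point $(b,d)$ for each summand $[b,d)$ in the interval decomposition of the persistence module $r\mapsto\rH_k(\VR_r(X))$.
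\end{defn}

\section{Vietoris-Rips diagrams of spaces with at most $2k+2$ points}

\subsection{Some properties of cycles in a VR-complex}
Fix $r\geq0$ and write $K:=\VR_r(X)$. We first describe a way of pushing points of $\Delta$ into $|K|$.

\begin{defn}
The \textbf{margin} of $x\in X$ in $w\in\Delta$ is
\[
m_x(w):=w_x-\sum_{y\text{ far from }x}w_y .
\]
Let $\Omega\subset\Delta$ be the set of those $w$ in which some point has positive margin. Writing $a^+:=\max(a,0)$, define the continuous map $\rho:\Omega\to\Delta$ by
\begin{equation}\label{eq:rho}
\rho(w)_x:=\frac{m_x(w)^+}{\sum_{y\in X} m_y(w)^+}.
\end{equation}
\end{defn}

Two far points cannot both have positive margin, because each would outweigh the other. Hence $\rho$ takes values in $|K|$. If $w\in|K|$, then $m_x(w)$ equals $w_x$ on the support of $w$ and is at most $0$ elsewhere, so $w\in\Omega$ and $\rho(w)=w$. Thus \emph{$\rho$ is a retraction of $\Omega$ onto $|K|$}.

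\begin{lemma}\label{lem:opposite}
Let $z$ be a $k$-cycle of $K$ that is not a boundary, and let $U$ be a simplex of $K$. Then $z$ has a simplex $\sigma$ such that every point of $U$ is far from some point of $\sigma$.
\end{lemma}
\begin{proof}
Suppose not. Let $Z\subset|K|$ be the union of the closed simplices of $z$, and let $c$ be the barycenter of $U$. Each $p\in Z$ lies in a simplex $\sigma$ of $z$, and some $u\in U$ is far from no point of $\sigma$, hence from no point of $\sigma\cup U$. For $0<t\leq1$, the vector $w=(1-t)p+tc$ is supported in $\sigma\cup U$, so $m_u(w)=w_u>0$. The whole segment from $p$ to $c$ therefore lies in $\Omega$, and
\[
(p,t)\longmapsto\rho\big((1-t)p+tc\big)
\]
is a homotopy from the inclusion $Z\hookrightarrow|K|$ to a constant map. So $z$ is a boundary, a contradiction.
\end{proof}

The rest is counting.

\begin{prop}\label{prop:count}
If $\rH_k(K)\neq0$, then $n\geq 2k+2$. If moreover $n=2k+2$, then every point of $X$ is far from exactly one point.
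\end{prop}
\begin{proof}
Take a $k$-cycle $z$ that is not a boundary, let $U$ be one of its simplices, and let $\sigma$ be given by Lemma \ref{lem:opposite}. Since $\sigma$ contains no far pair, it contains no point of $U$. Hence $n\geq|\sigma|+|U|=2k+2$.

Suppose that $n=2k+2$, so $X=\sigma\sqcup U$. For $v\in\sigma$, the face $\sigma\setminus\{v\}$ cancels in $\partial z$, so it lies in a second simplex $(\sigma\setminus\{v\})\cup\{u_v\}$ of $z$, with $u_v\in U$. The point $u_v$ is far from no point of $\sigma\setminus\{v\}$ or of $U$, yet it is far from some point of $\sigma$. Thus $v$ is the only point far from $u_v$. It follows that $v\mapsto u_v$ is injective, and hence a bijection $\sigma\to U$. Every far pair meets $U$, so the far pairs are exactly the pairs $\{v,u_v\}$, and these partition $X$.
\end{proof}

\subsection{The birth and death times}
We now let $r$ vary. The following quantities are those of \cite[Definition 4.1]{GM}.

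\begin{defn}
Let $n\geq2$. For $x\in X$, sort the $n$ numbers $d_X(x,y)$, $y\in X$, in non-increasing order, keeping repetitions. Call the first one $t_d(x)$ and the second one $t_b(x)$, and set
\[
t_b(X):=\max_{x\in X}t_b(x),\qquad t_d(X):=\min_{x\in X}t_d(x).
\]
\end{defn}

At scale $r$, at least one point is far from $x$ precisely when $r<t_d(x)$, and at most one is precisely when $t_b(x)\leq r$. Therefore
\begin{equation}\label{eq:window}
t_b(X)\leq r<t_d(X)\iff\text{every point of $X$ is far from exactly one point.}
\end{equation}

\begin{theorem}[G\'omez and M\'emoli {\cite[Theorem 4.4]{GM}}]\label{thm:main}
For a metric space $X$ with $n$ points and an integer $k\geq0$, the following hold.
\begin{enumerate}[label=\Alph*.]
\item If $n<2k+2$, then $\dgm_k^{\VR}(X)=\emptyset$.
\item If $n=2k+2$, then $\dgm_k^{\VR}(X)=\{(t_b(X),t_d(X))\}$ when $t_b(X)<t_d(X)$, and $\dgm_k^{\VR}(X)=\emptyset$ when $t_b(X)\geq t_d(X)$.
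\end{enumerate}
\end{theorem}

\begin{example}[The argument for four points]
Let $k=1$ and $n=4$, and let $U=\{x_1,x_2\}$ be an edge of a cycle that does not bound. Lemma \ref{lem:opposite} gives a second edge $\sigma=\{x_3,x_4\}$. The cycle cannot stop at $x_3$ or at $x_4$, so each of them is joined to a point of $U$. No point of $U$ is joined to both, so we have a quadrilateral without diagonals, say $x_1x_2x_3x_4$. The margins are then $\pm(w_{x_1}-w_{x_3})$ and $\pm(w_{x_2}-w_{x_4})$. Thus $\Omega$ is the tetrahedron $\Delta$ minus the segment joining the midpoints of the two diagonals, and $\rho$ pushes away from this segment onto the quadrilateral.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Item A.} By Proposition \ref{prop:count}, $\rH_k(\VR_r(X))=0$ for every $r$.

\noindent\textbf{Item B.} Let $I:=[t_b(X),t_d(X))$, which is empty if $t_b(X)\geq t_d(X)$. For $r\notin I$, Proposition \ref{prop:count} and (\ref{eq:window}) give $\rH_k(\VR_r(X))=0$. For $r\in I$, the far pairs partition $X$ by (\ref{eq:window}), so $\VR_r(X)$ is the cross-polytope on these $k+1$ pairs and $\rH_k(\VR_r(X))\cong\F$. Each point is paired with the point farthest from it, so the complex is the same for all $r\in I$, and the structure maps within $I$ are identities. The persistence module is therefore the interval module on $I$, or zero if $I$ is empty.
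\end{proof}

\section{Discussion and Questions}
We record two features of the proof.
\begin{itemize}
\item It uses only that $d_X$ is symmetric, non-negative and zero on the diagonal. It therefore covers samples with repeated points, as well as the semimetric spaces to which the theorem is applied in \cite{BGMRX}.
\item Lemma \ref{lem:opposite} and Proposition \ref{prop:count} hold, with the same proofs, for every finite flag complex (read ``far'' as ``distinct and non-adjacent'') and for coefficients in any abelian group.
\end{itemize}

We close with a question that we have not addressed.
\begin{itemize}
\item \textbf{Does the same count describe the diagrams of spaces with $2k+3$ points?}\\
The two disjoint simplices now leave a single point uncovered. The diagram can have more than one point, as three points already show for $k=0$, so a formula would have to account for several classes.
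\end{itemize}

\end{document}
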